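# A short proof of the Gröger–Lukina theorem on stabilizers of Cantor actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröger and Lukina proved that, for a locally quasi-analytic minimal equicontinuous action on a Cantor set, the stabilizers of a residual set of points lie in one conjugacy class. They also proved that this set has full measure if the action is locally non-degenerate. We derive both statements from one inclusion of sets and one inequality. The proof uses no holonomy, no group chains and no Lebesgue density theorem. We also show that the two hypotheses are necessary for the full-measure conclusion.

## 1. The theorem

Throughout, a countable group $G$ acts by homeomorphisms on a Cantor set $X$ with a compatible metric. The action is *minimal* if every orbit is dense. Write $G_x$ for the stabilizer of $x$, and $\operatorname{Fix}(g)$ for the closed set of points fixed by $g$. For a subgroup $H\le G$, put

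$$X_H=\{x\in X: G_x \text{ is conjugate to } H\}.$$

Each set $\{x:G_x=L\}$ is a countable intersection of sets $\operatorname{Fix}(g)$ and their complements, so it is a $G_\delta$. Hence $X_H$ is Borel. A set is *residual* if its complement lies in a countable union of nowhere dense sets.

**Local quasi-analyticity.** The action is *locally quasi-analytic* (LQA) with constant $\varepsilon>0$ if the following holds for every open set $U$ of diameter less than $\varepsilon$: an element of $G$ that is the identity on a nonempty open subset of $U$ is the identity on $U$. This is the definition in [GL], with $g=g_2^{-1}g_1$.

**Local non-degeneracy.** Let the action be minimal and equicontinuous, with invariant probability measure $\mu$. A *tree representation* identifies $X$ equivariantly with the boundary of a spherically homogeneous rooted tree on which $G$ acts by automorphisms. A *cylinder of level $n$* is the set of paths through one vertex of level $n$.

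The cylinders of level $n$ form a finite clopen partition of $X$. They are permuted transitively by $G$, so they have equal measure. These partitions refine as $n$ grows, and their mesh tends to $0$.

The action is *locally non-degenerate* if it has a tree representation in which, for each $g\in G$, there is $\alpha_g\in(0,1]$ such that

$$\mu\big(C\setminus \operatorname{Fix}(g)\big)\ \ge\ \alpha_g\,\mu(C)\qquad\text{for every cylinder } C\not\subseteq \operatorname{Fix}(g). \tag{ND}$$

In [GL] this is required only when $gC=C$. That is the same condition, since otherwise $g$ moves every point of $C$.

**Theorem 1.** *Let a countable group $G$ act minimally on a Cantor set $X$, and suppose the action is LQA with constant $\varepsilon$. Let $U$ be any nonempty clopen set of diameter less than $\varepsilon$, and let*

$$H=\{g\in G: g|_U=\mathrm{id}\}.$$

1. *The set $X_H$ is residual.*
2. *If the action is also equicontinuous and locally non-degenerate, then $\mu(X_H)=1$.*

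This contains the main theorem of Gröger and Lukina [GL, Theorem 1.7], which assumes in both parts that $G$ is finitely generated and the action is equicontinuous.

## 2. Proof of Theorem 1

**Part 1.** For $g\in G\setminus H$, put $F_g=U\cap\operatorname{Fix}(g)$. This set is closed, and by LQA it has empty interior. A point of $U$ that lies in no $F_g$ has stabilizer exactly $H$. Every orbit meets $U$, and stabilizers along an orbit are conjugate, so

$$X\setminus X_H\ \subseteq\ \bigcup_{k\in G}\ \bigcup_{g\in G\setminus H} kF_g. \tag{$*$}$$

The right side is a countable union of nowhere dense sets, so $X_H$ is residual.

**Part 2.** By $(*)$ and the invariance of $\mu$, it suffices to show that $\mu(F_g)=0$ for each $g\notin H$. Let $A_n$ be the union of the cylinders of level $n$ that meet $F_g$. Since $F_g$ is closed, the sets $A_n$ decrease to $F_g$. Since $U$ is clopen, $A_n\subseteq U$ for large $n$.

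For such $n$, no cylinder in $A_n$ is contained in $\operatorname{Fix}(g)$, because $F_g$ has empty interior. Summing (ND) over the level-$n$ cylinders in $A_n$ gives

$$\alpha_g\,\mu(F_g)\ \le\ \alpha_g\,\mu(A_n)\ \le\ \mu\big(A_n\setminus\operatorname{Fix}(g)\big)\ =\ \mu(A_n\setminus F_g)\ \xrightarrow[n\to\infty]{}\ 0 .$$

Hence $\mu(F_g)=0$. ∎

## 3. Previous work, and what is new

### The known proof

An element $g$ has *non-trivial holonomy* at $x$ if it fixes $x$ but is not the identity on any neighbourhood of $x$. Let $X_0$ be the set of points at which no element has non-trivial holonomy. The proof in [GL] has three steps.

* **$X_0$ is residual.** This is a theorem of Epstein, Millett and Tischler [EMT].
* **Under LQA, the stabilizers of points of $X_0$ are conjugate.** This is one direction of [GL, Theorem 1.8]. Its proof uses the structure of equicontinuous Cantor actions, namely the existence of arbitrarily small *adapted* clopen sets, whose translates partition $X$ [DHL, Appendix A].
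* **Under local non-degeneracy, $\mu(X_0)=1$.** This is [GL, Theorem 1.9]. Its proof follows a method of Hurder and Katok [HK], and rests on the Lebesgue density theorem for Polish ultrametric spaces [M, Proposition 2.10].

Cortez, Gröger and Lukina [CGL, Theorem 1.5] later extended the second step to minimal actions on compact metric spaces. Combined with [EMT], their result gives part 1 without equicontinuity, so I claim no novelty for that generality. Hurder and Lukina [HL] study $\mu(X_0)$ further, again using the density theorem.

There are earlier results for groups generated by finite automata. Kambites, Silva and Steinberg [KSS, Theorem 4.3] proved that topological freeness implies essential freeness. D'Angeli, Godin, Klimann, Picantin and Rodaro [DGKPR] proved that the complement of $X_0$ is null. I know of no earlier proof of part 2 in full generality other than the one in [GL].

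### What is new

The main contribution is the proof in Section 2, which makes two simplifications.

**The density theorem is removed.** The constant $\alpha_g$ is the same for all cylinders. One can therefore sum (ND) over a single level first, and then take one limit of real numbers. No almost-everywhere convergence is needed, and no substitute such as a covering lemma, a martingale theorem or ergodicity is used. The only limit theorem is the continuity of a finite measure along a decreasing sequence of sets.

**The passage through $X_0$ is removed.** The known proof shows that $X_0$ is large and then compares the stabilizers of its points across an invariant partition. Here $H$ is fixed at the start, and $(*)$ reduces both conclusions to the same closed sets $F_g$. The translates of $U$ may overlap, so adapted sets are unnecessary. A tree appears only because the hypothesis of part 2 is stated in terms of one.

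The ingredients have precedents. For adapted $U$, the group $H$ occurs in [GL] as the kernel of the restricted action. Part 1 uses directly the kind of category argument that underlies [EMT]. The estimate in part 2 is in the spirit of the classical fact that uniformly porous sets are null.

### Two by-products

Neither of the following is needed for Theorem 1.

*The same estimate proves [GL, Theorem 1.9], which does not assume LQA.* The set $B$ where $g$ has non-trivial holonomy is the topological boundary of $\operatorname{Fix}(g)$. Let $B_n$ be the union of the level-$n$ cylinders that meet $B$. None of them is contained in $\operatorname{Fix}(g)$, and $B\subseteq\operatorname{Fix}(g)$. So (ND) gives $\alpha_g\mu(B)\le\mu(B_n\setminus B)\to0$. As $G$ is countable, $\mu(X_0)=1$.

*The group $H$ in Theorem 1 has finitely many conjugates, so $X_H$ is itself a dense $G_\delta$.* Suppose $kU\cap lU\neq\emptyset$ and $h\in kHk^{-1}$. Then $l^{-1}hl$ is the identity on a nonempty open subset of $U$, so it lies in $H$. By symmetry, $kHk^{-1}=lHl^{-1}$. Finitely many translates of $U$ cover $X$, and every other translate meets one of them.

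## 4. The hypotheses are necessary

Gröger and Lukina ask for conditions under which almost all stabilizers are conjugate [GL, Problem 1.1], and they present theirs as sufficient. For minimal equicontinuous Cantor actions these conditions are also necessary.

In the next theorem, the LQA conclusion and the clopen partition used in the proof are essentially in [CGL]. The conclusion about (ND) appears to be new.

**Theorem 2.** *Let a countable group $G$ act minimally and equicontinuously on a Cantor set $X$, with invariant probability measure $\mu$. Suppose $\mu(X_K)=1$ for some subgroup $K$. Then the action is LQA, and it satisfies (ND) in every tree representation.*

*Proof.* For each conjugate $L$ of $K$, put

$$S_L=\{x:G_x=L\},\qquad P_L=\{x:G_x\supseteq L\}.$$

The sets $S_L$ are disjoint, are permuted transitively by $G$, and have total measure $1$. So $K$ has finitely many conjugates. None of them properly contains another, since $kLk^{-1}\subsetneq L$ would give an infinite strictly decreasing chain $k^nLk^{-n}$. Hence $P_L\cap X_K=S_L$.

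The sets $\bigcup_L P_L$ and $\bigcup_{L\ne M}(P_L\cap P_M)$ are closed and invariant. The first contains $X_K$ and the second misses it. By minimality, the first is $X$ and the second is empty. So the $P_L$ form a finite clopen partition of $X$.

Choose $\varepsilon>0$ so that every set of diameter less than $\varepsilon$ lies in one $P_L$. Let $W$ be an open set of diameter less than $\varepsilon$, say $W\subseteq P_L$. If $g$ is not the identity on $W$, then $g\notin L$, so

$$W\cap\operatorname{Fix}(g)\ \subseteq\ P_L\setminus S_L\ \subseteq\ X\setminus X_K .$$

Thus every $g\in G$ is either the identity on $W$ or moves almost every point of $W$. Nonempty open sets have positive measure by minimality, so the action is LQA.

Now fix a tree representation and an element $g$. By the same dichotomy, (ND) holds with constant $1$ for all cylinders of diameter less than $\varepsilon$. Only finitely many cylinders $C\not\subseteq\operatorname{Fix}(g)$ remain. For each of them, $C\setminus\operatorname{Fix}(g)$ is open and nonempty, so the ratio $\mu(C\setminus\operatorname{Fix}(g))/\mu(C)$ is positive. Take $\alpha_g$ to be the minimum of $1$ and these ratios. ∎

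Every minimal equicontinuous Cantor action has a tree representation (see [DHL, Appendix A] and [GL, Section 3]). For such actions, Theorems 1 and 2 therefore show that **almost all stabilizers lie in one conjugacy class if and only if the action is LQA and locally non-degenerate**. They also show that, for LQA actions, (ND) holds in one tree representation if and only if it holds in all of them.
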